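\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

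\begin{document}

\title{Analytic torsion for manifolds of $K3^{[n]}$-type with involution: a wall-crossing formula for the divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equivariant analytic torsion invariant of $K3^{[n]}$-type manifolds with an antisymplectic involution acting by $-1$ on the discriminant group. For every $n$, and for period domains of dimension at least three, we give a formula for its order along every wall. The order is a finite sum, over decompositions $v=a+b$ of the Mukai vector, of $(a,b)$ times a product of two Euler numbers. For primitive classes these Euler numbers are Fourier coefficients of an eta quotient. The proof computes non-archimedean volumes of unitary forms of quiver varieties to first order at $q=1$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Holomorphic analytic torsion goes back to Ray and Singer \cite{RS}. Quillen \cite{Qu} used it to correct the $L^2$-metric on the determinant of cohomology, and Bismut, Gillet and Soul\'e \cite{BGS} computed the curvature of the resulting metric. The equivariant theory is due to Bismut \cite{Bi} and Ma \cite{Ma}.

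For Calabi--Yau manifolds, Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} singled out a combination of torsions, which was made into an invariant in \cite{FLY,EFM}. To identify such an invariant as a function on a moduli space, one needs its complex Hessian and its order along each boundary divisor. The Hessian follows from the curvature formula. The orders depend on the singularities of the degenerate fibers. They are known in terms of a normal crossing model \cite{EFM}, and in closed form for isolated hypersurface singularities \cite{EF}.

For K3 surfaces with involution, Yoshikawa \cite{Y1} found both the Hessian and the orders. This led to the expression of his invariant by Borcherds products and theta constants \cite{MY}. Imaike \cite{I1} began the extension to higher dimensions by constructing an invariant of $K3^{[2]}$-type fourfolds with involution and computing its Hessian. In \cite{I2} he proved that its orders are rational, and he identified the invariant for certain Hilbert squares and their flops.

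In higher dimensions the degenerate fibers have non-isolated symplectic singularities, and more and more types of them occur as the dimension grows. The purpose of this paper is to prove one formula for the orders that covers all these types. We now describe it.

\bigskip

Let $X$ be of $K3^{[n]}$-type, $n\geq2$, and let $\iota$ be an antisymplectic involution with fixed locus $F$. By Markman \cite{Mk}, $H^2(X,\Z)$ is the orthogonal complement of a primitive vector $v$ of square $2n-2$ in the Mukai lattice $\Lambda$, and $\iota^*$ acts by $\pm1$ on its discriminant group. We call $\iota$ \emph{negative} if it acts by $-1$. This means that $-\iota^*$ extends to an isometry $g$ of $\Lambda$ fixing $v$. All involutions with $n=2$ are negative. For every $n$, so are the involutions attached to polarizations of square two \cite{FMOS}.

Let $\iota$ be negative, with invariant lattice $M$ of rank $r$ and anti-invariant lattice $N$. Let $\Omega$ be a component of $\{[\eta]\in\mathbb P(N_\C);\ \eta^2=0,\ (\eta,\bar\eta)>0\}$. We assume $r\leq18$, that is, $\dim\Omega\geq3$. The periods of the deformations of $(X,\iota)$ fill the complement of a locally finite union $\DD$ of hyperplanes $\delta^\perp$, called walls.

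The invariant $\tau(X,\iota)$ is defined in Section~\ref{ss-inv}. Up to normalizing factors it is
$$
\prod_p\tau_\iota(\Omega^p_X)^{(-1)^pp}\cdot\prod_p\tau(\Omega^p_F)^{2(-1)^pp}.
$$
This is the combination attached to the orbifold $[X/\iota]$; compare \cite{Y4}. For $n=2$ it is a constant times the square of Imaike's invariant. Define integers $e_k$, with $e_k=0$ for $k<0$, by the eta quotient
\begin{equation}\label{eq-e}
\sum_{k\geq0}e_k(-Q)^k=\prod_{j\geq1}(1-Q^j)^{2r-20}(1-Q^{2j})^{-r-2}.
\end{equation}
Put $\omega=-dd^c\log(\eta,\bar\eta)$. Let $\Theta=\sum(-1)^{p+q}p\,c_1(H^q(F,\Omega^p_F),h_{L^2})$ be the Hodge form of the fixed loci, computed with an invariant polarization. The Hessian is obtained as in \cite{I1}.

\begin{thm}\label{t-A}
On $\Omega\setminus\DD$ we have
$$
-dd^c\log\tau=\gamma\,\omega-2\Theta,\qquad \gamma=\frac{ne_n}{4}-2\sum_{k=1}^n(-1)^k\sigma_1(k)e_{n-k}.
$$
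\end{thm}

Let $\delta\in N$ with $\delta^2<0$, and let $H$ be the saturation of $\Z v+\Z\delta$ in $\Lambda$, as in Bayer--Macr\`i \cite{BM}. Call $a\in H$ \emph{positive} if $a^2\geq-2$ and $(a,v)>0$. If $H$ contains a pair of roots orthogonal to $v$, one of the two also counts as positive. Here a root is a vector of square $-2$. A nonempty sum of positive classes is \emph{effective}. Our main result is the following.

\begin{thm}\label{t-B}
Near a point of $\delta^\perp$ lying on no other wall,
$$
\log\tau=\alpha(\delta)\log|(\eta,\delta)|^2+O\bigl(\log\log|(\eta,\delta)|^{-1}\bigr),
$$
where
$$
\alpha(\delta)=\frac18\sum_{\substack{a+b=v\\ (a,b)\ \mathrm{even}}}(a,b)\,C(a)\,C(b).
$$
The sum is finite and runs over ordered pairs of effective classes of $H$. The rational number $C(a)$ is the weighted Euler number of Definition~\ref{d-C}. It has the following values.
\begin{enumerate}
\item[\rm(1)] If $a$ is primitive, then $C(a)=e_{a^2/2+1}$.
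\item[\rm(2)] Let $a_0$ be a primitive class on an extremal ray of the effective cone. If $a_0^2=-2$, then $C(ka_0)$ is $1/k$ for odd $k$ and $0$ for even $k$. If $a_0^2=0$, then $C(ka_0)=e_1\sum_{j\mid k,\ j\ \mathrm{odd}}1/j$.
\end{enumerate}
\end{thm}

Thus, outside the singular locus of $\DD$, we have the equation of currents
$$
-dd^c\log\tau=\gamma\,\omega-2\Theta-\sum_{\delta^\perp\subset\DD}\alpha(\delta)\,[\delta^\perp].
$$
This is the analogue in every dimension of the equation on which \cite{Y1} rests.

\begin{cor}\label{c-C}
Theorems~\ref{t-A} and~\ref{t-B} determine $\tau$ up to a constant factor among functions invariant under an arithmetic subgroup of $O(N)$. If $H=\Z v+\Z a_0$, then
$$
\alpha(\delta)=\begin{cases}
\displaystyle\frac12\sum_{k\geq1\ \mathrm{odd}}k\,e_{n-k^2}&\text{if }a_0^2=-2,\ (a_0,v)=0,\\[3ex]
\displaystyle\frac{e_1}{4}\sum_{\substack{k\geq1\\ kc\ \mathrm{even}}}kc\Bigl(\sum_{j\mid k,\ j\ \mathrm{odd}}\frac1j\Bigr)e_{n-kc}&\text{if }a_0^2=0,\ (a_0,v)=c>0.
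\end{cases}
$$
\end{cor}

The second case includes the Hilbert--Chow walls. For the eightfolds attached to cubic fourfolds we find $\gamma=5770$, and the orders along the three walls are $-1746$, $-768$ and $-18$ (Example~\ref{ex-8}).

The numbers $C(a)$ are defined for all classes that occur, but we evaluate them in closed form only in cases (1) and (2). Remark~\ref{r-open} states the expected general value. We do not treat involutions that are not negative.

The proof has three steps. In Section~1 we express the order as an Euler integral of local orders, and we show that a local order is the first-order term at $q=1$ of a volume over $\mathbb F_q((\pi))$. The link between BCOV invariants and such volumes is suggested by Fu--Zhang \cite{FZ}. Section~2 is the main step. It computes the local order for quiver varieties without resolving their singularities. We combine the Fourier transform along the moment map, familiar over finite fields \cite{Ha}, with Euler--Poincar\'e sums over a building, an idea taken from \cite{Ko}. Related uses of non-archimedean integration appear in \cite{GWZ}, and our weighted Euler numbers are logarithms in the spirit of \cite{JS}. In Section~3 we realize every wall by a family of moduli spaces of twisted bundles, which is locally a family of quiver varieties.

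\section{Analytic torsion and its behavior under degeneration}

\subsection{The invariant in arbitrary dimension}\label{ss-inv}

Let $Y$ be a compact K\"ahler manifold with a holomorphic isometric involution $\iota$, possibly the identity. We use the conventions of \cite[\S1]{I1} for the equivariant torsion $\tau_\iota$. Indicating eigenspaces by $\pm$, set
$$
\lambda_\iota(Y)=\bigotimes_{p,q}\bigl(\det H^q(\Omega^p_Y)_+\otimes\det H^q(\Omega^p_Y)_-^{-1}\bigr)^{(-1)^{p+q}p}.
$$
Its Quillen norm is given by $\|\cdot\|_Q^2=\|\cdot\|^2_{L^2}\prod_p\tau_\iota(\Omega^p_Y)^{(-1)^pp}$. The Hodge decomposition identifies $\lambda_\iota\otimes\bar\lambda_\iota$ with $\bigotimes_k(\det H^k_+\otimes(\det H^k_-)^{-1})^{(-1)^kk}$, and integral cohomology trivializes this line up to sign. As in \cite{EFM}, we obtain a norm $\|\sigma\|_H^2=|\sigma\otimes\bar\sigma|$ that does not involve the metric. In a polarized family it is a constant multiple of the $L^2$-norm.

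Now let $X$ be any irreducible holomorphic symplectic manifold of dimension $2n$. Let $\iota$ be an antisymplectic involution with fixed locus $F$, and let $\vartheta$ be a holomorphic volume form.

\begin{dfn}\label{d-tau}
For a nonzero element $\sigma$ of $\lambda=\lambda_\iota(X)\otimes\lambda_1(F)^{2}$, set
$$
\log\tau(X,\iota)=\log\frac{\|\sigma\|^2_Q}{\|\sigma\|_H^2}-\frac14\int_F\log\frac{|\vartheta|^2}{\|\vartheta\|^2_{L^2}}\;c_n(TF).
$$
\end{dfn}

For a bundle $T=T_+\oplus T_-$ on a fixed locus, put $B(T)=Td_\iota(T)\sum_p(-1)^pp\,ch_\iota(\wedge^pT^\vee)$. Let $x_i$ and $y_j$ be the Chern roots of $T_+$ and $T_-$, and let $\rho=\rk T_+$. Then
\begin{equation}\label{eq-B}
\begin{aligned}
B(T)&=c_\rho(T_+)\Bigl(-\sum_i\frac1{e^{x_i}-1}+\sum_j\frac1{e^{y_j}+1}\Bigr)\\
&=-c_{\rho-1}(T_+)+\frac{\rk T}2c_\rho(T_+)-c_\rho(T_+)\Bigl(\frac{c_1(T_+)}{12}+\frac{c_1(T_-)}4\Bigr)+\cdots.
\end{aligned}
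\end{equation}

\begin{prop}\label{p-curv}
The number $\tau(X,\iota)$ is independent of the invariant K\"ahler metric. In a locally projective family $f:\mathscr X\to S$,
$$
-dd^c\log\tau=\frac{\chi(F)}4c_1(f_*K_{\mathscr X/S},h_{L^2})-c_1(\lambda,\|\cdot\|_H).
$$
\end{prop}

\begin{proof}
By \eqref{eq-B}, the part of degree $n+1$ of $B(T)+2B(T_+)$ is $-\frac14c_1(T)c_n(T_+)$. By the anomaly formulas \cite{BGS,Bi}, a change of metric changes $\log\|\sigma\|_Q^2$ by the integral of the Bott--Chern class of this polynomial. Since $c_1(T)=dd^c\log|\vartheta|^2$, this integral is the change of $\frac14\int_F\log|\vartheta|^2c_n(TF)$. This proves the first assertion. By \cite{BGS,Ma}, the curvature of the Quillen norm is the fiber integral of the same polynomial. Applying $-dd^c$ to Definition~\ref{d-tau} gives the second.
\end{proof}

We use the anomaly formula to define the Quillen norm for any invariant hermitian metric on $TX$, K\"ahler or not. The proof shows that $\tau$ is unchanged.

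\begin{rem}
Let $n=2$ and take a Ricci-flat metric. Serre duality and multiplication by $\vartheta$ give $\tau_\iota(\Omega_X^p)=1$ for $p=0,2,4$. By Serre duality again, the torsions in $\tau$ reduce to $\tau_\iota(\Omega^1_X)^2\tau(\mathcal O_F)^{-4}$. The other factors are constant in polarized families. So $\tau$ is a constant times the square of the invariant of \cite{I1}.
\end{rem}

\subsection{Semistable degenerations}

Let $\Gamma$ be a smooth algebraic curve with a local parameter $t$ at a point $0$. Let $\ZZ\to\Gamma$ be a variety with a fiberwise involution $\iota$. Suppose that over $t\neq0$ it is smooth and carries a relative volume form $\vartheta$ with $\iota^*\vartheta=\pm\vartheta$.

By a \emph{semistable model} we mean a smooth $\YY$ with an equivariant projective morphism to a base change $t=t'^e$ of $\ZZ$, which is an isomorphism over $t\ne0$. We require that $Y_0=\sum E_i$ be a reduced simple normal crossing divisor, and that no $E_i$ meet $\iota(E_i)$ unless they are equal. Such models exist. Take an equivariant log resolution and subdivide it barycentrically, so that every cone of its cone complex injects into the quotient by $\iota$. Then apply the subdivision theorem of \cite{KKMS} to the quotient complex and pull back.

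Let $\nu_i$ be the order of $\vartheta$ along $E_i$ as a section of the relative canonical bundle. Let $E_i^\circ$ and $E_{ij}^\circ$ be the sets of points lying on exactly the indicated components. For a constructible $A\subset Z_0^\iota$, let $Y_A$ be the set of fixed points of $Y_0$ above $A$, and put
\begin{equation}\label{eq-o}
\chi_A=\sum_i\chi(E_i^\circ\cap Y_A),\qquad
o_A=\frac1e\Bigl(\sum_{i<j}\chi(E_{ij}^\circ\cap Y_A)-\sum_i\nu_i\,\chi(E_i^\circ\cap Y_A)\Bigr).
\end{equation}
These are the Euler integrals over $A$ of constructible functions $x\mapsto\chi_x$ and $x\mapsto o_x$. We call $o_x$ the \emph{local order}. If $\ZZ$ is proper over $\Gamma$, then $\int\chi_x\,d\chi=\chi(Z_t^\iota)$ for $t\neq0$, by A'Campo's formula.

\begin{thm}\label{t-ss}
Suppose that $\ZZ\to\Gamma$ is projective, that the fibers over $t\ne0$ are as in Definition~\ref{d-tau}, and that $\log\|\vartheta\|_{L^2}$ is bounded. Then
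$$
\log\tau(Z_t,\iota)=\frac14\Bigl(\int_{Z_0^\iota}o_x\,d\chi\Bigr)\log|t|^2+O(\log\log|t|^{-1}).
$$
\end{thm}

\begin{proof}
We may assume $\ZZ=\YY$. Let $T$ be the relative logarithmic tangent bundle, and compute $\tau$ with a smooth invariant metric on $T$. Extend $\lambda$ across $0$ using logarithmic forms, and let $\sigma$ be a generator. By \cite{St,Sc}, $\log\|\sigma\|_H=O(\log\log|t|^{-1})$.

Near a fixed point we have $t=z_0\cdots z_k$, and $\iota$ changes the signs of an even number $j$ of the $z_i$. The fixed components with $j=0$ form a semistable family $\mathscr F$, whose central fiber has strata $D_i=E_i\cap\mathscr F$ and $D_{ij}=D_i\cap D_j$. The fixed components $W$ with $j>0$ lie in $Y_0$.

Let $\xi$ be an equivariant hermitian bundle on $\YY$, and first give the fibers the metric induced from $\YY$. Yoshikawa \cite[Theorem~4.1]{Y3}, see also \cite[Appendix]{I2}, shows that the logarithm of the squared equivariant Quillen norm of a generator of the determinant of cohomology of $\xi$ is
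\begin{equation}\label{eq-Y}
\Bigl(\langle z,Td_\iota(T)ch_\iota(\xi)\rangle-\sum_W\int_WTd_\iota(T\YY)ch_\iota(\xi)\Bigr)\log|t|^2+O(1).
\end{equation}
Here $z$ is a homology class on $\bigcup D_{ij}$ that does not depend on $\xi$. It is pushed forward from the exceptional divisor of a resolution of the Gauss map, and we have absorbed the invertible class $Td_\iota(T)^{-1}$ into it.

Passing to the metric of $T$ only changes $z$. Indeed, on a modification of $\mathscr F$ the two metrics are smooth metrics on two bundles with compatible full flags. Their Bott--Chern form is then a smooth form plus terms $\log\|s\|^2\,\theta$, with $\theta$ closed and $\operatorname{div}s$ above $\bigcup D_{ij}$. Such a term has fiber integral $(\int_{\operatorname{div}s}\theta)\log|t|^2+O(1)$, by \cite[\S4]{Y2}. The coefficient of a component of $D_{ij}$ in the new class $z$ is computed on a transversal slice, which is the node $xy=t$. It therefore has the same value as for curves, namely $-1/12$ \cite{BB}.

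Now take $\xi=\sum(-1)^pp\wedge^pT^\vee$. On $\mathscr F$ the class $B(T)$ begins with $-c_{n-1}(T_+)$, and $\dim D_{ij}=n-1$. So the first term of \eqref{eq-Y} is $\frac1{12}\sum\chi(D_{ij}^\circ)$. The factor $\lambda_1(F)^2$ contributes twice as much, for a total of $\frac14\sum\chi(D_{ij}^\circ)$.

On $W$ we have $Td_\iota(T\YY)=Td_\iota(T)\prod_iTd_\iota(\mathcal O(E_i))$, where $E_i$ runs over the components meeting $W$. The product has constant term $2^{-j}$. The bundle $T_+|_W$ is an extension of the logarithmic tangent bundle of $W$ by a trivial bundle of rank $j-1$. By \eqref{eq-B}, $B(T)|_W$ begins in degree $\dim W+j-2$. So only $j=2$ contributes, and it gives $\frac14\chi(W^\circ)$, where $W^\circ$ is the open stratum. The sets $W^\circ$ and $D_{ij}^\circ$ together make up the fixed loci of the $E_{ij}^\circ$.

Finally, $\log|\vartheta|^2$ differs from $\sum\nu_i\log\|s_{E_i}\|^2$ by a smooth function. Hence the integral in Definition~\ref{d-tau} is $\sum\nu_i\chi(D_i^\circ)\log|t|^2+O(1)$. Since $D_i^\circ=(E_i^\circ)^\iota$, the theorem follows.
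\end{proof}

\subsection{Local orders and non-archimedean volumes}\label{ss-vol}

Spread out any finite collection of complex varieties with involution over a finitely generated ring. For a specialization to a finite field $k=\mathbb F_q$, let $A^{\rm tw}$ be the form of $A$ in which Frobenius is composed with $\iota$. For each large prime $\ell$ there is such a $k$, of large characteristic different from $\ell$, with
$$
\sqrt q\in1+\ell\Z,\qquad \#A^{\rm tw}(k)\equiv\chi(A^\iota)\pmod\ell
$$
for all $A$ in the collection. To see this, enlarge $k$ until all Frobenius eigenvalues on $\ell$-adic cohomology are congruent to $1$, and use the trace formula. We call $(\ell,k)$ \emph{admissible}. Congruences are taken in $\bar\Z_\ell$. A rational number is determined by its residues for infinitely many $\ell$.

Let $K=k((\pi))$, and let $k[[\pi]]$ have volume $\sqrt q$. Let $V_A(m)$ be the $|\vartheta|$-volume of the set of $K$-points of the fiber $t=\pi^m$ of $\ZZ^{\rm tw}$ that reduce into $A$.

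\begin{lem}\label{l-vol}
For positive $m$ divisible by $e$,
$$
V_A(m)\equiv\chi_A\pmod\ell,\qquad V_A(m+e)-V_A(m)\equiv e\,(q-1)\,o_A\pmod{\ell(q-1)}.
$$
In particular, $\chi_x$ and $o_x$ do not depend on the semistable model. They depend only on an equivariant \'etale neighborhood of $x$ and on $\vartheta$ up to a unit.
\end{lem}

\begin{proof}
Let $d$ be the relative dimension. A $k$-point of $Y_0^{\rm tw}$ lying on exactly the components $E_i$, $i\in I$, contributes
$$
q^{-d/2}(q-1)^{|I|-1}\sum_{k_i\geq1,\ \sum k_i=m/e}q^{-\sum k_i\nu_i}.
$$
Modulo $\ell(q-1)$ this vanishes for $|I|\geq3$. When $m$ increases by $e$, it increases by $q-1$ for $|I|=2$ and by $-\nu_i(q-1)$ for $I=\{i\}$. Counting points gives the congruences. Their left sides do not involve the model, and models pull back along \'etale maps.
\end{proof}

\section{Quiver varieties with antisymplectic involution}

\subsection{The local formula}\label{ss-q}

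Let $H$ be an even lattice of rank two and let $v\in H$ be primitive. Call $a\in H$ \emph{even} if $(a,v)$ is even. The form on $H/2H$ is alternating and $v$ is nonzero there. Hence
\begin{equation}\label{eq-even}
(a,b)\ \text{is even whenever $a$ and $b$ are even.}
\end{equation}

A \emph{quiver with duality} over $H$ consists of the following data:
\begin{itemize}
\item a finite set $I$ with an involution $i\mapsto i^*$, and classes $v_i=v_{i^*}\in H$;
\item vector spaces $A_{ij}$ of dimension $(v_i,v_j)+2\delta_{ij}$, with a symplectic form on their sum that pairs $A_{ij}$ with $A_{ji}$;
\item an antisymplectic map $e\mapsto e^*$ sending $A_{ij}$ to $A_{j^*i^*}$, with $e^{**}=\epsilon_i\epsilon_je$ for some signs $\epsilon_i=\epsilon_{i^*}$.
\end{itemize}
We use the same letter for $a\in\Z^I$ and for its class $\sum a_iv_i$. For $a=a^*\in\mathbb N^I$, let $V_i=\C^{a_i}$ and $G=\prod GL(V_i)$. The space $R=\bigoplus A_{ij}\otimes\Hom(V_i,V_j)$ has a symplectic form $\omega_R$. Its moment map is defined by $\tr(\mu(x)\xi)=\frac12\omega_R([\xi,x],x)$. The map $\iota(e\otimes f)=e^*\otimes f^T$ normalizes $G$, has square in $G$, and satisfies $\mu(\iota x)=\mu(x)^T$.

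Let $d=d^*$ be a dimension vector of class $v$. Let $\zeta$ be an integral linear form on $H$ with $\zeta(v)=0$ and $\zeta(a)\ne0$ for all $0<a<d$. We also regard $\zeta$ as the endomorphism acting on $V_i$ by $\zeta(v_i)$. For the dimension vector $d$, set
$$
\ZZ=\{(x,t);\ \mu(x)=t\zeta\}/\!\!/G.
$$
Taking traces shows that all solutions with $t\neq0$ are simple. So these fibers are smooth and symplectic. Let $\vartheta$ be the top power of their symplectic form.

\begin{thm}\label{t-loc}
There are rational numbers $c_a$, for nonzero $a=a^*\in\mathbb N^I$, such that at the origin of $\ZZ$
$$
\chi_0=c_d,\qquad o_0=\frac12\sum_{a+b=d}(a,b)\,c_a\,c_b.
$$
We have $c_a=0$ if $a$ is odd. If $a$ is even, then $c_a$ depends only on $a$ and on the quiver with duality on its support, and not on $v$.
\end{thm}

The rest of this section is devoted to the proof.

\subsection{A family of oscillatory integrals}

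Fix an admissible $(\ell,k)$ for all the varieties below, and put $t=\pi^m$ with $m\geq1$. Let $k'=\mathbb F_{q^2}$ and $K'=k'((\pi))$. Let $\psi(\sum b_j\pi^j)=\psi_0(b_0)$ for a nontrivial character $\psi_0$ of $k$. Compose $e\mapsto e^*$ with the conjugation of $k'$. By Hilbert 90, a rescaling at the vertices turns this into a semilinear involution $\dagger$.

A \emph{hermitian module} is a $K'$-space $V=\bigoplus V_i$ with a nondegenerate hermitian form $\phi$ pairing $V_i$ with $V_{i^*}$. From now on $G$ is its graded unitary group and $\g$ is the space of self-adjoint graded endomorphisms. An imaginary element of $k'$ identifies $\g$ with the Lie algebra of $G$. Similarly, $R=R(V)$ now denotes the $K$-space fixed by $e\otimes f\mapsto e^\dagger\otimes f^\dagger$. Then $\mu$ maps $R$ to $\g$. All vector spaces carry their self-dual Haar measures, and $G$ carries the measure induced from $\g$.

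A real valuation $\beta$ on the graded space $V$ induces valuations on $\g$ and $R$. We write $V_{\geq s}$, $V_{>s}$ and $\gr_sV$ for the filtration and its graded pieces, and a bar for leading terms. Call $\beta$ \emph{self-dual} if $V_{>-s}=\{y;\ \val\phi(y,V_{\geq s})>0\}$ for all $s$. The self-dual valuations form the building of $G$ \cite{BT}.

A pair $(V,\beta)$ is classified by the dimension vectors $a^\theta=\dim\gr_\theta V$, $\theta\in\R/\Z$, which satisfy $a^{-\theta}=(a^\theta)^*$. The classes with $\dim V=a$ form a compact polyhedron $\mathcal T_a$. For any hermitian space $Y$ with a self-dual valuation,
\begin{equation}\label{eq-disc}
\dim\gr_{1/2}Y\equiv\val\operatorname{disc}Y,\qquad\dim\gr_0Y\equiv\dim Y+\val\operatorname{disc}Y\pmod2.
\end{equation}

Put $\kappa(V)=(-1)^{(a^{1/2},\,v-a)}$. By \eqref{eq-disc}, this sign depends only on the discriminants of the $V_i$ with $i=i^*$. For $s\geq0$ define the Euler integral
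\begin{equation}\label{eq-J}
J_a(s)=\int_{\mathcal T_a}\frac{\kappa(V)}{\vol G_\beta}\Bigl(\int_{\g_{\geq-s}}\int_{R_{\geq0}}\psi\bigl(\tr((\mu(x)-t\zeta)\xi)\bigr)\,dx\,d\xi\Bigr)d\chi(\beta).
\end{equation}
It is a finite sum over cells, with signs $(-1)^{\dim}$. Replacing $\phi$ by $\pi\phi$ and $\beta$ by $\beta+\frac12$ multiplies $\kappa$ by $(-1)^{(a,v)}$ and changes nothing else. So $J_a(s)=0$ for odd $a$.

We will use the following principle. Lower bounds on the valuations of finitely many given vectors and operators cut out a closed convex polyhedral set of valuations. If this set contains a valuation and its dual, then it contains their midpoint, which is self-dual. If its self-dual part is bounded and nonempty, that part has Euler characteristic $1$. Therefore an integral like \eqref{eq-J} counts each isomorphism class of such data exactly once.

\begin{lem}\label{l-int}
For $a$ in a fixed finite set, there is an integer $D$, independent of $\ell$, $k$ and $m$, with the following properties.
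\begin{enumerate}
\item[\rm(1)] The part of $J_a(s)$ on which the leading terms of the eigenvalues of $\xi$ are prescribed is $\ell$-integral.
\item[\rm(2)] For positive $s\in\frac1D\Z$, the part of $J_a(s)$ on which $\bar\xi\in\gr_{-s}\g$ is nilpotent equals $J_a(s-\frac1D)$.
\item[\rm(3)] There is $j_a\in\Q$, independent of $\ell$, $k$ and $m$, with $J_a(s)\equiv j_a\pmod\ell$ for all $s\in\frac1D\Z$ with $0\leq s<m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=\bigoplus V_i^{\oplus a_i}$. The integral of $\psi(\operatorname{Tr}_{K'/K}\phi(y,y'))$ over $y,y'\in Y_{\geq-s}$ is $1$. So we may add $y,y'$ to the variables and this term to the phase. Call the new phase $\Psi$.

Let $U$ be the affine quotient of the space of all $(x,\xi,y,y')$. It is the twisted form of a variety defined in characteristic zero. By \cite{Pr}, its ring of functions has finitely many generators $f_j$, which are traces of words in $x,\xi$ or matrix coefficients of such words between components of $y,y'$. Let $\deg f_j$ be the degree in $(\xi,y,y')$, and let $D$ be a common multiple of the positive degrees. Put
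$$
U_s=\{u\in U(K);\ \val f_j(u)\geq-s\deg f_j\ \text{for all }j\}.
$$

Outside a set of measure zero, $y$ is a basis of $V$. There the group acts freely, the points of $U(K)$ are the isomorphism classes of data $(V,x,\xi,y,y')$, and the quotient measure comes from an algebraic volume form. The self-dual valuations for which $x$ has valuation $\geq0$ and $\xi,y,y'$ have valuation $\geq-s$ form a bounded set. If this set is nonempty, the point lies in $U_s$. Conversely, take a point of $U_s$. The bounds on the matrix coefficients say that the smallest valuation satisfying these conditions is at most its dual. So both satisfy the conditions. By the principle above,
$$
J_a(s)=\int_{U_s}\kappa\,\psi(\Psi),
$$
and $U_s$ has finite volume.

(1) Take an equivariant log resolution of $U$ on which the volume form and the Gram determinants of $y$ are monomial, and on which $\iota$ exchanges no two components that meet. After scaling $(\xi,y,y')$ by a power of $\pi$, the domain of integration is a compact open set of integral points. The function $\psi(\Psi)$ is locally constant on it. Cut its preimage into small coordinate polydiscs. Each polydisc contributes a root of unity times a power of $\sqrt q$ times a product of factors $(q-1)/(q^\nu\pm1)$. The exponents $\nu$ are positive because the volume is finite, and they depend only on the resolution. These factors are $\ell$-integral for large $\ell$.

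(2) Inside $U_s$, the set $U_{s-1/D}$ is defined by the vanishing of the leading terms of the $f_j$ of positive degree. This is a condition on $(\bar x,\bar\xi,\bar y,\bar y')$. Fix $\beta$ and these leading terms. Translating $x$ by $R_{\geq s}$ and $y,y'$ by $Y_{\geq s}$ shows that the integral vanishes unless $[\bar\xi,\bar x]=0$ and $\bar y=\bar y'=0$. In that case the condition holds exactly when $\bar\xi$ is nilpotent.

(3) For $s=0$, the function $\psi(\Psi)$ is constant on residue discs. So $J_a(0)$ is a combination of the sums of $\psi_0(\Psi)$ over the strata of the resolution, with coefficients congruent to fixed rational numbers. Choose the resolution equivariant for the scaling of $(\xi,y')$, under which $\Psi$ has weight one. Then each sum equals $\#\{\Psi=0\}-\#\{\Psi=1\}$, and admissibility gives $j_a$.

For $0<s<m$ the term $t\zeta$ does not affect the integrand. The substitution $(x,\xi)\mapsto(ux,u^{-2}\xi)$, with $u\in k$ and $u^\ell=1$, preserves it. This group of order $\ell$ acts freely on the collections of leading eigenvalues that are not all zero. By (1) and (2), $J_a(s)\equiv J_a(s-\frac1D)\pmod\ell$.
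\end{proof}

\begin{dfn}\label{d-c}
Define $c_a\in\Q$ by $\sum_{a\ne0}c_aT^a=\log\bigl(1+\sum_{a\neq0}j_aT^a\bigr)$.
\end{dfn}

Since $J_a(0)$ involves neither $d$ nor $\zeta$, this makes sense for every quiver with duality over $H$. Clearly $c_a=0$ for odd $a$.

\begin{lem}\label{l-c}
For even $a$, the number $c_a$ does not depend on $v$. Suppose that there are no arrows between distinct vertices, and that $v_i^2\in\{-2,0\}$ for all $i$. Then $c_a=0$ unless $a$ is supported at one vertex $i=i^*$. In that case, for even $a$,
$$
c_a=\begin{cases}1/a_i\ \text{for odd }a_i,\quad 0\ \text{for even }a_i,&\text{if }v_i^2=-2,\\ \sum_{j\mid a_i,\ j\ \mathrm{odd}}1/j,&\text{if }v_i^2=0.\end{cases}
$$
\end{lem}

\begin{proof}
Using the unitary forms over $k$ in the first series and the split forms over $k'$ in the second, put
$$
\mathcal A=\sum_{a=a^*}(-q)^{-a^2/2}\frac{\#\mu_a^{-1}(0)(k)}{\#G_a(k)}T^a,\qquad
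\mathcal B=\sum_{b\in\mathbb N^I}q^{-b^2}\frac{\#\mu_b^{-1}(0)(k')}{\#G_b(k')}T^{b+b^*}.
$$
For $s=0$, the inner integral in \eqref{eq-J} is a sum over $\gr_0R\times\gr_0\g$. It factors into unitary terms for $\theta=0$ and $\theta=\frac12$, and split terms for $0<\theta<\frac12$. The space of $j$-element subsets of this interval has Euler characteristic $(-1)^j$. Moreover,
$$
(-1)^{a^2/2}\kappa=(-1)^{(a^0)^2/2+(a^{1/2})^2/2+(a^{1/2},v)}.
$$
Let $\varepsilon$ be the substitution $T^a\mapsto(-1)^{(a,v)}T^a$. We obtain
$$
\sum_a(-1)^{a^2/2}J_a(0)T^a=\mathcal A\cdot\varepsilon(\mathcal A)/\mathcal B.
$$
By \eqref{eq-even}, $(-1)^{a^2/2}$ is multiplicative on even classes. So for even $a$,
$$
c_a\equiv(-1)^{a^2/2}\,[T^a]\log(\mathcal A^2/\mathcal B)\pmod\ell,
$$
and the right side does not involve $v$.

Without arrows between distinct vertices, $\mathcal A$ and $\mathcal B$ are products over the orbits of $*$. A pair of exchanged vertices has $\mathcal B=\mathcal A^2$. For a fixed vertex with $v_i^2=-2$, Euler's identity gives
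$$
\log\mathcal A=\sum_{j\geq1}\frac{(-T)^j}{j(1-(-q)^{-j})}.
$$
For a fixed vertex with $v_i^2=0$, we are counting commuting pairs, and \cite{FG} gives
$$
\log\mathcal A=\sum_{j,l\geq1}\frac{q^jT^{jl}}{j(1-(-q)^{-j})}.
$$
In both cases, by Euler's identity and the Feit--Fine formula respectively, $\log\mathcal B$ is twice the part with even $j$. Setting $q=1$ in the remaining terms gives the stated values.
\end{proof}

\subsection{Factorization}

Fix a positive $s\in\frac1D\Z$. The leading terms of the eigenvalues of $\xi\in\g_{\geq-s}$ lie in the line $\bar k\pi^{-s}$, on which the Galois group of $K$ acts. For an orbit $z$, let $P_{z,a}$ be the part of $J_a(s)$ on which all of them lie in $z$. If $z\neq0$ and this set is nonempty, then $sa\in\Z^I$, since $\val\det(\xi|V_i)=-sa_i$.

We use Weyl's integration formula in the following form. Let $\Delta$ be the discriminant. On triples $(V,\beta,\xi)$ with $\xi$ regular semisimple, the measure $d\xi/\vol G_\beta$ is the measure $|\Delta(\xi)|\,d\xi$ on the Cartan subspace, divided by the volume of the stabilizer of $\beta$ in the torus centralizing $\xi$.

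\begin{lem}\label{l-par}
If $P_{z,a}\ne0$, then $a$ is even. If moreover $z\neq0$, then $sa$ is even.
\end{lem}

\begin{proof}
The first assertion follows from $\phi\mapsto\pi\phi$, as before. It implies the second when $s$ has odd denominator. So assume that the denominator is even, which gives $s/2\notin\Z+s\Z$.

Replace $(\phi,\beta,\xi)$ by $(\phi(\xi\,\cdot,\cdot),\beta-\frac s2,\xi)$. This bijection on triples preserves the measure, by Weyl's formula. It multiplies $\kappa$ by $(-1)^{(sa,v-a)}=(-1)^{(sa,v)}$. It is therefore enough to show that it preserves the integral over $x$.

The filtered space $R\otimes K'$ and its quadratic form $\tr(\mu(x)\xi)$ do not change. Its $K$-structure $\dagger$ is composed with $A^{\pm1}$, where $A$ is conjugation by $\xi$. The operator $A$ is a filtered isometry, and $\dagger A\dagger=A^{-1}$. Split the space orthogonally into the part where $\bar A$ is unipotent and the part where $\bar A-1$ is invertible. On the first part, $A^{1/2}$ identifies the two $K$-structures.

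On the second part the quadratic form has nondegenerate leading term of degree $-s$. So the integral is a fixed power of $\sqrt q$ times the Gauss sum of $\gr_{s/2}$. Decompose $\gr_{s/2}$ into $\bar A$-stable blocks $(i,j,\theta)$, consisting of maps from $\gr_\theta V_i$ to $\gr_{\theta+s/2}V_j$, with $\theta$ taken modulo $\Z+s\Z$. The form pairs the block $(i,j,\theta)$ perfectly with $(j,i,\theta+\frac s2)$, which is a different block. Hence $\det\bar A=1$ on $\gr_{s/2}$. By Lang's theorem for the special orthogonal group, the two quadratic spaces over $k$ are isomorphic. Their Gauss sums agree.
\end{proof}

Fractional powers of $q$ are understood in $1+\ell\Z_\ell$.

\begin{prop}\label{p-fac}
We have
$$
\sum_aq^{sa^2/2}J_a(s)T^a=\prod_z\Bigl(\sum_aq^{sa^2/2}P_{z,a}T^a\Bigr).
$$
\end{prop}

\begin{proof}
By Hensel's lemma, $(V,\beta,\xi)$ is canonically an orthogonal sum over the orbits $z$. Consider two summands $V'$ and $V''$, of dimensions $a$ and $b$. They contribute $q^{2s\sum a_ib_i}$ to $|\Delta(\xi)|$. They contribute to $R$ the summand
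$$
Y=\bigoplus A_{ij}\otimes\Hom(V'_i,V''_j),\qquad\dim_{K'}Y=(a,b)+2\textstyle\sum a_ib_i.
$$
Pairing $\mu$ with the projection onto $V''$ gives a hermitian form on $Y$, for which the valuation is self-dual. The phase is this form twisted by $[\xi,\cdot\,]$, an operator of degree $-s$ with invertible leading term. A nondegenerate hermitian form of rank $\rho$ over $k'$ has Gauss sum $(-q)^\rho$. So the integral over $Y_{\geq0}$ is $(-1)^\rho q^{-s\dim Y}$, where $\rho=\dim\gr_{s/2}Y$.

Apply \eqref{eq-disc} to both hermitian forms. This gives $\rho\equiv(1+s)\dim Y+\dim\gr_{1/2}Y$ modulo $2$. In the last term the contributions of $\theta$ and $-\theta$ cancel in pairs, except for $\theta=0,\frac12$. Thus
$$
\rho\equiv(1+s)(a,b)+(a,b^{1/2})+(a^{1/2},b)\pmod2.
$$
Taken over all pairs of summands, the last two terms convert $\kappa(V)$ into the product of the signs $\kappa$ of the summands. Therefore
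$$
J_a(s)=\sum_{\sum a_z=a}\ \prod_{\{z,z'\}}(-1)^{(1+s)(a_z,a_{z'})}q^{-s(a_z,a_{z'})}\prod_zP_{z,a_z}.
$$
In each pair at least one orbit is nonzero. By Lemma~\ref{l-par} and \eqref{eq-even}, all signs in the nonzero terms are $+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-loc}]
For $s\in\frac1D\Z_{\geq0}$ put
$$
u(s)=q^{-\lfloor s\rfloor-sv^2/2}\,[T^d]\log\sum_aq^{sa^2/2}J_a(s)T^a.
$$

\noindent\textbf{Step 1.} Let $s>0$ and take logarithms in Proposition~\ref{p-fac}. The characteristic polynomial of $\xi$ on $V_i+V_{i^*}$ has coefficients in $K$. So the factor for $z$ involves only classes in $|z|H$. Since $v$ is primitive, only the orbits with $|z|=1$ contribute to the coefficient of $T^d$. There are $q$ of these if $s\in\Z$, and otherwise only $z=0$.

For such an orbit, translating $\xi$ by the scalar $z$ and using Lemma~\ref{l-int}(2) gives $P_{z,a}=\psi(-tz\zeta(a))J_a(s-\frac1D)$. As $\zeta(d)=0$, they all contribute equally. Hence
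\begin{equation}\label{eq-rec}
u(s)=q^{-\lfloor s-1/D\rfloor-sv^2/2}\,[T^d]\log\sum_aq^{sa^2/2}J_a(s-\tfrac1D)T^a.
\end{equation}

\noindent\textbf{Step 2.} Let $0<s\leq m$, and expand the logarithms in \eqref{eq-rec} and in the definition of $u(s-\frac1D)$. The terms indexed by $a_1+\dots+a_l=d$ differ by the factor $q^{-\sum_{i<j}(a_i,a_j)/D}$. Write $f=\sum_{a\neq0}j_aT^a$, and define a bilinear operation by $\langle T^a,T^b\rangle=(a,b)T^{a+b}$. By Lemma~\ref{l-int}(3), modulo $\ell(q-1)$ we have
$$
u(s)-u(s-\tfrac1D)\equiv\frac{q-1}D\,[T^d]\sum_{l\geq2}(-1)^l\frac{l-1}2\langle f,f\rangle f^{l-2}
=\frac{q-1}{2D}\,[T^d]\frac{\langle f,f\rangle}{(1+f)^2}.
$$
The last quotient is $\langle\log(1+f),\log(1+f)\rangle$. Summing over $s$ gives
\begin{equation}\label{eq-um}
u(m)\equiv u(0)+m(q-1)\cdot\frac12\sum_{a+b=d}(a,b)c_ac_b\pmod{\ell(q-1)}.
\end{equation}
Here $u(0)$ is independent of $m$ and is congruent to $c_d$ modulo $\ell$.

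\noindent\textbf{Step 3.} Let $s\geq m$. Translating $\xi$ by $k\pi^{-m}$ shows that $J_a(s)=0$ for $0<a<d$. So $u(s)=q^{-\lfloor s\rfloor}J_d(s)$, and \eqref{eq-rec} shows that this is independent of $s$.

Let $s\to\infty$. The scalars in $\g_{\geq-s}$ have volume $q^{\lfloor s\rfloor+1/2}$. The map $\mu$ to the traceless part of $\g$ is a submersion along $\mu^{-1}(t\zeta)$. So Fourier inversion turns the remaining integral into the volume of $R_{\geq0}\cap\mu^{-1}(t\zeta)$.

Since $d$ is primitive, a $K$-point of $Z_t^{\rm tw}$ is an absolutely simple representation over $K'$ with an invariant hermitian form, unique up to $K^\times$. It therefore comes from exactly two hermitian modules. Each has automorphism group $U(1)$, of volume $(q+1)/\sqrt q$. The valuations with $x\in R_{\geq0}$ form a bounded subset of the building, which is nonempty exactly when the invariants of $x$ are integral. Also $\kappa=1$ for $a=d$. If $V(m)$ denotes the volume of the set of integral points, we get
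$$
u(m)=\frac{2q}{q+1}V(m).
$$

The proof of Lemma~\ref{l-vol} applies to $V(m)$ with $A=Z_0^\iota$, since only Euler characteristics of fixed loci enter. Comparison with \eqref{eq-um} gives the two formulas for $\chi_A$ and $o_A$. Finally, the functions $\chi_x$ and $o_x$ are invariant under scaling of $x$, whose only fixed point in $Z_0$ is the origin. So $\chi_A=\chi_0$ and $o_A=o_0$. The remaining assertions are in Lemma~\ref{l-c}.
\end{proof}

\section{The divisor of the invariant}

\subsection{The period domain and the Hessian}

We return to the notation of the introduction. Call $h\in M$ \emph{general} if it is orthogonal to no nonzero vector of $M^\vee$ of square at least $-R_0$, for a large constant $R_0$. These vectors define a locally finite arrangement in the positive cone. So we may take a general invariant ample class $h$, and we may increase $R_0$ later by moving $h$ within its chamber.

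Wall divisors have bounded square. Hence a wall divisor orthogonal to $h$ and to a point of $\Omega$ lies in $N$. By the Torelli theorem, the pairs $(X,\iota)$ polarized by $h$ form a family over $\Omega\setminus\DD$; see \cite{Mk,Jo}. It is pulled back from an algebraic family over an arithmetic quotient. In this way $\tau$ is a function on $\Omega\setminus\DD$.

\begin{lem}\label{l-tr}
For a negative involution, $(-1)^n\sum_{p,q}\tr(\iota|H^{p,q}(X))\,y^{(p-q)/2}$ is the coefficient of $Q^n$ in
$$
\prod_{j\geq1}(1+Q^j)^{-r-2}(1-Q^j)^{r-20}(1-yQ^j)^{-1}(1-y^{-1}Q^j)^{-1}.
$$
In particular, $\chi(F)=e_n$.
\end{lem}

\begin{proof}
We use Markman's description of the monodromy, as stated in \cite[\S3.5]{Ob}. The group $O(H^2(X,\C))$ acts on $H^*(X,\C)$ by a representation $\varrho$, whose restriction to $SO$ integrates the Looijenga--Lunts--Verbitsky action. An isometry fixing the exceptional class of a Hilbert scheme acts in the natural way on Nakajima operators. A negative monodromy operator $-g$ acts on $H^{2i}$ as $(-1)^i\varrho(g)$.

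Compose $g$ with the rotation that has eigenvalues $y^{\pm1}$ on $H^{2,0}$ and $H^{0,2}$. The result has $1$ as an eigenvalue, so it is conjugate to an isometry fixing the exceptional class. The trace in the Nakajima basis is the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-A}]
Through $\varrho$, the Hodge bundles $H^{p,q}(X)_\pm$ are homogeneous under the identity component of $SO(N_\R)$. Their first Chern forms are thus $\frac{p-q}2\dim H^{p,q}_\pm\cdot\omega$. By Hodge symmetry,
$$
c_1(\lambda_\iota(X),\|\cdot\|_H)=\sum_{p,q}\Bigl(\frac{p-q}2\Bigr)^2\tr(\iota|H^{p,q})\,\omega=2\sum_{k=1}^n(-1)^k\sigma_1(k)e_{n-k}\,\omega.
$$
The second equality comes from applying $(y\partial_y)^2$ at $y=1$ in Lemma~\ref{l-tr}. Since $c_1(f_*K_{\mathscr X/S})=n\omega$, Proposition~\ref{p-curv} gives the result.
\end{proof}

\subsection{A family of moduli spaces crossing a wall}\label{ss-fam}

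Fix $\delta$ and $H$. Let $\tilde N\subset\Lambda$ be the lattice fixed by $g$. It is $2$-elementary of signature $(3,21-r)$.

\begin{lem}\label{l-lat}
There are a point $[\eta_0]\in\delta^\perp$ on no other wall, and vectors $w,u$ in $P=\tilde N\cap\eta_0^\perp$, with the following properties.
\begin{enumerate}
\item[\rm(1)] The vectors $v,\delta,w,u$ are linearly independent, $w$ is primitive and isotropic, $(v,w)>0$, $(u,H)=0$ and $(u,w)\ne0$.
\item[\rm(2)] Every $a\in P$ with $a^2\geq-2$ and $0\leq(a,v)\leq v^2$ lies in $H$.
\item[\rm(3)] Every root $s\in P$ satisfies $(s,w)\neq0$ and $(s,w)(s,v)\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The classes of $\tilde N\setminus\Q v$ satisfying the inequalities in (2) define a locally finite arrangement in $\Omega$. Add it to $\DD$, and call a point of $\delta^\perp$ good if it lies on no other member. Good points satisfy (2).

The quadric of $\tilde N$ has rational points and satisfies weak approximation. We impose two open conditions on $w$. At the real place, we ask that $w\notin H_\R$ be orthogonal to a good point. Next take an odd prime $p\nmid\operatorname{disc}H$. Choose an orthogonal basis $a_1,a_2$ of $H\otimes\Z_p$ such that $-a_1^2/2$ is not a square. We ask that $w$ be close to $pa_2+w'$, where $w'\in H^\perp\otimes\Z_p$ is primitive of square $-p^2a_2^2$. Such a $w'$ exists, as this complement in $\tilde N\otimes\Z_p$ is unimodular of rank at least three.

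Let $P_1$ be the saturation of $H+\Z w$. Then $(w,P_1)\subset p\Z$, and no root of $P_1$ is orthogonal to $w$. Both properties are preserved by reflections in the roots of $P_1$, and the first implies $w\notin H$. Choose the sign of $w$ so that $(v,w)>0$, and minimize $(v,w)$ over its orbit under these reflections. Then (3) holds for the roots of $P_1$.

The roots of $\tilde N$ that violate (3) define a locally finite arrangement in $\Omega\cap w^\perp$. For those orthogonal to $w$, this is seen in $w^\perp/w$. Any other such root $s$ is orthogonal to $v+cw$ for some $c>0$. If $s$ is also orthogonal to $\eta$, apply the Cauchy--Schwarz inequality in the complement of the positive $3$-space spanned by $\operatorname{Re}\eta$, $\operatorname{Im}\eta$ and $v+cw$. This gives
$$
1\leq(s,w)^2\leq\frac{2(v,w)^2}{v^2+2c(v,w)}.
$$
So $c$ is bounded, and local finiteness follows.

The domain $\Omega\cap P_1^\perp$ has dimension $19-r\geq1$. Its good points satisfying (3) form a nonempty open set. This set contains a point $[\eta_0]$ orthogonal to some nonzero $u_1\in\tilde N\cap P_1^\perp$. Take for $u$ an integral multiple of $u_1+w_1$, where $w_1$ is the projection of $w$ to $H^\perp$. Then $(u,w)$ is a nonzero multiple of $w_1^2<0$.
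\end{proof}

By (1), there is an algebraic curve $(\Gamma,0)$ whose periods $\eta_t\in\Omega\cap w^\perp\cap u^\perp$ cross $\delta^\perp$ transversally at $\eta_0$. We freely replace $\Gamma$ by \'etale neighborhoods of $0$.

The lattice $w^\perp/w$, formed in $\Lambda$, is the K3 lattice. By (3) and the generality of $h$, it has no root orthogonal to both $h$ and $\eta_0$. So we obtain K3 surfaces $S_t$ polarized by $h$, with antisymplectic involutions $j$ induced by $-g$. Identify $\Lambda$ with $H^*(S_t,\Z)$ so that $w=(0,0,-1)$. Then $\rk a=(a,w)$. With the period $\eta_t$, the lattice $\Lambda$ is the Mukai lattice of $S_t$ twisted by the $B$-field $B=c_1(v)/\rk v$ \cite{HS}.

Since $g$ fixes $w$, we have $g(a)=e^l\,j^*a^\vee$ for an integral class $l$. Since $g$ fixes $v$, we have $l=B+j^*B$. Thus $l=c_1(L)$ for a $j$-invariant line bundle $L$, and
$$
\Phi(\EE)=j^*\EE^\vee\otimes L
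$$
is a duality on twisted bundles. It acts by $g$ on Mukai vectors and preserves $h$-slope stability.

\begin{lem}\label{l-JH}
Let $v=\sum a_i+kw$ with $k\geq0$. Suppose that the $a_i$ are Hodge classes at $t=0$, of positive rank, with $a_i^2\geq-2$ and $(a_i,h)=0$. Then $k=0$ and all $a_i$ lie in $H$.
\end{lem}

\begin{proof}
Write $e^{-B}a_i=(r_i,\xi_i,s_i)$. Then $\xi_i^2\leq0$ and $s_i\leq(\xi_i^2+2)/2r_i$, while $\sum s_i-k$ is fixed. So $\xi_i^2$, $s_i$ and $k$ are bounded in terms of $v$ and $w$. As $h$ is general, each $a_i$ is orthogonal to $M$ and lies in $P$.

We have $(a_i,v)\geq0$. For roots this is (3), and otherwise it is the Hodge index theorem. Also $(w,v)>0$. These products add up to $v^2$, so (2) puts every summand in $H$. Finally $w\notin H$.
\end{proof}

The same bounds show that only finitely many such decompositions occur for $t$ near $0$. So the lemma holds for all small $t$, and for $t\neq0$ the only Hodge classes in $H$ are the multiples of $v$.

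Apply this to the double duals of the Jordan--H\"older factors of a slope semistable twisted sheaf of class $v$. We see that the sheaf is locally free and that its factors have classes in $H$. For $t\neq0$ it is slope stable.

Take a relative twisted bundle $\mathcal G$ with Mukai vector in $\Q u+\Q w$. One is obtained by tensoring any twisted bundle with a suitable sum of line bundles. Since $(u,H)=0$, all classes of positive rank in $H$ have the same reduced $\mathcal G$-twisted Hilbert polynomial. So in class $v$, slope semistability agrees with $\mathcal G$-twisted semistability. By \cite{Si,Yo} there is a projective relative moduli space $\MM(v)\to\Gamma$, and $\Phi$ acts on it.

For $t\neq0$, the fiber $\MM_t(v)$ is of $K3^{[n]}$-type with second cohomology $v^\perp$ \cite{Yo}. The involution $\Phi$ acts on $v^\perp$ by $-g$, the sign coming from dualizing the universal family. One of the Donaldson classes $\pm h$ is ample, since all points are stable bundles. By the Torelli theorem, $(\MM_t(v),\Phi)$ is the member of our family with period $\eta_t$.

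By (3), the positive classes of $H$ are those of square at least $-2$ and positive rank. This also fixes the sign of a root orthogonal to $v$. Slope semistable sheaves exist in all positive classes \cite{Yo}. Hence the classes of the proper direct summands of points of $\MM_0(v)$ are exactly the $a$ for which $a$ and $v-a$ are both effective.

\subsection{Local structure and weighted Euler numbers}

Let $\EE=\bigoplus\EE_i\otimes\C^{d_i}$ be a polystable bundle on $S_0$ with $\Phi\EE\cong\EE$, whose stable factors have classes $v_i\in H$. The spaces $A_{ij}=\Ext^1(\EE_i,\EE_j)$, with Serre duality and $\Phi$, form a quiver with duality. If $\EE$ has class $v$, then $\zeta=(\cdot,\delta)$ satisfies the hypothesis of Section~\ref{ss-q}, because $v$ is primitive.

For a fixed surface and without the involution, the quiver description below is known \cite{AS,BMM}.

\begin{prop}\label{p-kur}
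The functions $\chi_x$ and $o_x$ of $\MM(v)\to\Gamma$, formed with the top power of the Mukai form, have at $[\EE]$ the values $\chi_0$ and $o_0$ of Theorem~\ref{t-loc}.
\end{prop}

\begin{proof}
Trivialize the family of surfaces differentiably and $j$-equivariantly, with symplectic forms $\omega_t$. Represent $B$ by a closed form such that $B+j^*B$ is a Chern form of $L$. Consider the affine space of connections $\nabla$ on the smooth bundle $\EE$, modulo $(1,0)$-forms. It has the constant symplectic form $\int\tr(a\wedge a')\wedge\omega_t$. The twisted holomorphic structures are the zeros of
$$
\nabla\mapsto\Bigl(\frac{\sqrt{-1}}{2\pi}\nabla^2-B\Bigr)\wedge\omega_t,
$$
and up to a constant this is the moment map of the gauge group.

The group $G=\operatorname{Aut}\EE$ and $\Phi$ generate a reductive group $\tilde G$ acting on this space, with $\Phi$ antisymplectic. Carry out Kuranishi's construction over $\C[[t]]$ with $\tilde G$-invariant splittings. It yields an invariant smooth formal submanifold with tangent space $\Ext^1(\EE,\EE)$, on which the curvature lies in a fixed copy of $\Ext^2(\EE,\EE)$. By Serre duality, this submanifold is symplectic, and the versal deformation is the zero scheme of its moment map for $G$.

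The submanifold has a $\tilde G$-fixed section over $\C[[t]]$. By the equivariant Darboux theorem along this section, it is the completion of $\Ext^1(\EE,\EE)\times\mathbb A^1$. The moment map becomes $\mu$ plus its value on the section. There the connection is block diagonal, so by Chern--Weil theory the value at the vertex $i$ is a constant times
$$
(v_i,\eta_t)=\zeta(v_i)\,(\delta,\eta_t)/\delta^2.
$$
Now $(\delta,\eta_t)$ is $t$ times a unit, which we absorb by scaling $x$. By Luna's theorem, the completions of $\MM(v)$ at $[\EE]$ and of $\ZZ$ at $0$ are equivariantly isomorphic over $\C[[t]]$. The isomorphism respects the volume forms up to a unit.

By equivariant Artin approximation \cite{AHR}, the two germs have a common equivariant \'etale neighborhood over $\Gamma$. It remains to compare the volume forms on it. The quotient for the stability parameter $\zeta$ is smooth over $\mathbb A^1$ and projective over $\ZZ$, and $\vartheta$ has no zeros on it. By scaling, each of its components has a connected central fiber. This fiber is not contracted, since it maps onto a divisor in the image of the component. So $\vartheta$ generates the canonical sheaf of the normalization of the closure of $\{t\neq0\}$. This property can be checked on completions, so it holds on $\MM(v)$ as well. The two forms therefore differ by a unit on the normalized common neighborhood, and Lemma~\ref{l-vol} applies.
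\end{proof}

\begin{dfn}\label{d-C}
Let $a\in H$ be even, with $a$ and $v-a$ effective. For $[\EE]\in\MM_0(a)^\Phi$, let $c(\EE)$ be the number of Definition~\ref{d-c} for the quiver and the dimension vector of $\EE$. Set
$$
C(a)=\int_{\MM_0(a)^\Phi}c(\EE)\,d\chi.
$$
\end{dfn}

Only finitely many quivers with duality occur, so $c$ is a constructible function.

\begin{prop}\label{p-C}
The numbers $C(a)$ have the values stated in Theorem~\ref{t-B}.
\end{prop}

\begin{proof}
Let $a$ be primitive. By Lemma~\ref{l-lat}(1), we can deform $\eta_0$ in $\tilde N_\C$ so that it stays orthogonal to $a$, $w$ and $u$, while its pairing with $H$ is nonzero to first order. Repeat the construction of Section~\ref{ss-fam} and Proposition~\ref{p-kur} with $a$ in place of $v$. The central fiber is again $\MM_0(a)$.

By Theorem~\ref{t-loc}, including the independence of $c_a$ from $v$, we have $c(\EE)=\chi_{[\EE]}$ for this new family. So $C(a)=\chi(\MM_t(a)^\Phi)$ for $t\neq0$. If $a^2\geq2$, then $\Phi$ is a negative involution of a manifold of $K3^{[a^2/2+1]}$-type with invariant lattice $M$, and Lemma~\ref{l-tr} applies. If $a^2=0$, it is an involution of a K3 surface with Lefschetz number $2r-20=e_1$. If $a^2=-2$, the space is a point, and if $a^2<-2$, it is empty. This proves (1).

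In case (2), the stable factors of a bundle of class $ka_0$ have classes on the ray of $a_0$. By Mukai's results on rigid and isotropic classes, see \cite{Yo}, they all have class $a_0$. So there are no arrows between distinct vertices. By Lemma~\ref{l-c}, only the bundles $\EE_1^{\oplus k}$ with $[\EE_1]\in\MM_0(a_0)^\Phi$ contribute. The same lemma and (1) give the values.
\end{proof}

\subsection{Proof of the main theorem and examples}

\begin{proof}[Proof of Theorem~\ref{t-B}]
The $L^2$-norm of the top power of the Mukai form is a constant times a power of $(\eta_t,\bar\eta_t)$. So Theorem~\ref{t-ss} applies to $\MM(v)\to\Gamma$. By Proposition~\ref{p-kur} and Theorem~\ref{t-loc}, the order of $\tau$ along $\Gamma$ is
$$
\frac18\int_{\MM_0(v)^\Phi}\ \sum_{a+b=d(\EE)}(a,b)\,c_a\,c_b\ d\chi(\EE).
$$
A fixed point together with an invariant splitting of its dimension vector is the same as a point of $\MM_0(a)^\Phi\times\MM_0(b)^\Phi$ for some classes with $a+b=v$. Both classes are even exactly when $(a,b)$ is even. Hence the integral equals $\alpha(\delta)$.

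It remains to pass from $\Gamma$ to the whole wall. Near a point of $\delta^\perp$ on no other wall, put $t=(\eta,\delta)$. Pass to a ramified cover with unipotent monodromy, and let $\sigma$ generate the canonical extension of $\lambda$. By Proposition~\ref{p-curv},
$$
\log\tau+\log\|\sigma\|_H^2-\tfrac14ne_n\log(\eta,\bar\eta)
$$
is pluriharmonic for $t\neq0$. So it equals $\alpha'\log|t|^2+\operatorname{Re}f$, with $\alpha'$ constant and $f$ holomorphic for $t\neq0$. By Theorem~\ref{t-ss}, it has logarithmic growth on every transversal algebraic curve. Thus $f$ extends holomorphically. Since $\log\|\sigma\|_H=O(\log\log|t|^{-1})$ by \cite{Sc}, we get the required expansion with $\alpha'$ in place of $\alpha(\delta)$. The points considered form a connected set containing $[\eta_0]$, so $\alpha'=\alpha(\delta)$. The values of $C(a)$ are given by Proposition~\ref{p-C}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-C}]
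The logarithm of the quotient of two such functions is pluriharmonic on $\Omega\setminus\DD$. It grows at most like $\log\log$ along the smooth part of $\DD$, so it extends to $\Omega$. The Baily--Borel boundary has codimension at least two, so it is constant.

If $a_0$ is a root orthogonal to $v$, the only decompositions are $ka_0+(v-ka_0)$. Let $a_0$ be isotropic, and let $a=xv+ya_0$ be positive with $x<0$. Then $a^2=x(2(a,v)-xv^2)\leq-v^2$. This forces $n=2$, with $a$ a root orthogonal to $v$. In that case we replace $a_0$ by its reflection in $a$. So we may assume that all positive classes have $x\geq0$, and the decompositions are again $ka_0+(v-ka_0)$. In both cases $a_0$ is extremal and $v-ka_0$ is primitive, so Theorem~\ref{t-B} gives the formulas.
\end{proof}

\begin{exa}
Let $n=2$. Then $\gamma=(r-10)(r-7)$, which is twice the coefficient found in \cite{I1}. Along the walls with $\delta^2=-2$ we get $\alpha(\delta)=r-10$. This agrees with the comparison with Yoshikawa's invariant in \cite{I2}, in the cases treated there. The walls with $\delta^2=-10$ have no even decomposition, so their order is zero.
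\end{exa}

\begin{exa}\label{ex-8}
Consider the eightfold of Lehn, Lehn, Sorger and van Straten attached to a cubic fourfold, with its involution \cite{FMOS}. Here $n=4$ and $r=1$. The vectors $v$ and $h$ span a sublattice of index two in $A_2$, and $\Omega$ is the period domain of cubic fourfolds \cite{AG}. From \eqref{eq-e},
$$
(e_0,\dots,e_4)=(1,-18,192,-1536,10152),\qquad\gamma=5770.
$$
Along the Hassett divisor $\mathcal C_d$, the lattice $H$ has discriminant $-2d$, with $d$ even. A decomposition of $v$ requires a class $a_0\notin\Q v$ with $a_0^2\geq-2$ and $0\leq(a_0,v)\leq3$. This leaves three divisors.
$$
\begin{array}{c|c|c|l}
\text{divisor}&a_0^2&(a_0,v)&\alpha\\\hline
\mathcal C_2&0&2&\frac14e_1(2e_2+4e_0)=-1746\\
\mathcal C_6&-2&0&\frac12e_3=-768\\
\mathcal C_8&-2&2&e_0e_1=-18
\end{array}
$$
The first two rows come from Corollary~\ref{c-C}. In the last row the only decomposition is $a_0+(v-a_0)$, with $v-a_0$ isotropic and $(a_0,v-a_0)=4$. This is a flopping wall. So, unlike in dimension four, the divisor of $\tau$ is not supported on mirrors of reflections.
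\end{exa}

\begin{rem}\label{r-open}
The values in Theorem~\ref{t-B} are all instances of
$$
C(a)=\sum_{k\mid a,\ k\ \mathrm{odd}}\frac1k\,e_{(a/k)^2/2+1}.
$$
We expect this formula to hold for every $a$, but we have not proved it. It would be an equivariant form of the $\chi$-independence of BPS cohomology, whose non-equivariant form is established in \cite{DHKSV}. None of the results above depends on it.
\end{rem}

\end{document}
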